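\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\erw}[1]{\langle #1\rangle}
\newcommand{\DB}{\Delta_\text{B}}
\newcommand{\DF}{\Delta_\text{F}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}
\title{Fermions in a Bose Josephson Junction:\\
the many-particle resonance beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fermion in a Bose Josephson Junction can exchange wells with many bosons at
once. The available formula for the width of this resonance is of lowest order
in the tunneling amplitudes. We determine the width to all orders, for any fixed
number of fermions, with a relative error that vanishes as the number of
transferred bosons grows. One formula covers the Fock, Josephson, and Rabi
regimes, and slow as well as fast fermions. It is the product of an instanton
amplitude, a Mathieu factor that accounts for the discreteness of the boson
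number, and one imaginary-time Landau--Zener factor per fermion. We prove this
formula and derive the lineshape. We also compute the factor by which
Brillouin--Wigner theory misses the true width. This factor can be arbitrarily
large or small even for weak tunneling.
\end{abstract}
\maketitle

\section{Introduction}

Bosons in a double-well potential realize the two-site Bose--Hubbard model, or
Bose Josephson Junction \cite{Milburn}. As tunneling grows relative to the
repulsion, the junction passes from the Fock regime through the Josephson regime
to the Rabi regime \cite{Leggett}.

Rinck and Bruder \cite{RB} added one fermion to the junction. For strong
inter-species repulsion they found a resonance at zero tilt, in which the
fermion and a group of bosons trade places. They computed its width as a sum
over shortest tunneling paths, following Garanin \cite{Garanin}. Mulansky,
Mumford, and O'Dell \cite{MMO} traced the resonance to a symmetry-breaking
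bifurcation of the mean-field equations. Later work related the model to the
Dicke model \cite{MLO} and found its critical exponents \cite{MO}. In the broken
phase the levels form exponentially close pairs \cite{MO}. To our knowledge,
their splitting has not been determined beyond the lowest order of
Ref.~\cite{RB}.

Much is known about related tunneling problems. For a scalar double well, the
splitting follows from the WKB or instanton method \cite{Garg,Braun}, with
proofs for Schr\"odinger operators \cite{HS} and for scalar semiclassical
difference operators \cite{KR}. A two-level system whose levels cross under the
barrier appears in Holstein's polaron theory \cite{Holstein}. For a
superconducting point contact, Averin \cite{Averin} described such a crossing as
a Landau--Zener transition in imaginary time, and obtained the function $F$ of
Eq.~(\ref{eq:F}) by quasiclassical matching. These results do not settle the
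present problem. Its potential is matrix valued, the gap under the barrier can
be of almost any size, and in the Fock regime the wells are not semiclassical.

In this paper we ask for the true width of the resonance when many bosons take
part in it. The answer is Eq.~(\ref{eq:main}). It gives both exponent and
prefactor, and it holds uniformly across the three regimes. It also covers large
boson numbers and several fermions, the two extensions proposed in
Ref.~\cite{RB}.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:phase} describes
the parameter range. Section~\ref{sec:flip} states the splitting and the
lineshape and compares them with perturbation theory. The proof occupies
Section~\ref{sec:LZ}, which treats the fermions, and Section~\ref{sec:proof},
which treats the full mixture.

\section{Model}\label{sec:model}

We consider $N$ bosons and $K$ fermions. The fermions are in different internal
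states and do not interact with each other. Let
$n_\text{B}=(n_\text{R}-n_\text{L})/2$ be the relative boson number, with
eigenvalues $n=-N/2,\dots,N/2$, and let $\sigma^z_a=\pm1$ give the well of
fermion $a$. At tilt $\varepsilon$ the Hamiltonian is $H-2\varepsilon T$, where
$T=n_\text{B}+\frac12\sum_a\sigma_a^z$ and
\begin{equation}
H=Un_\text{B}^2-\DB\bigl(b_\text{L}^\dagger b_\text{R}+\text{h.c.}\bigr)
+\sum_{a=1}^K\bigl(W_an_\text{B}\sigma_a^z-\Delta_a\sigma_a^x\bigr).
\end{equation}
We take $U\ge0$ and $\DB,W_a,\Delta_a>0$. The model of Ref.~\cite{RB} is the
case $K=1$, with $U=U_\text{B}$, $W_1=U_\text{B--F}$, and $\Delta_1=\DF$. The
parity $\mathcal P$ exchanges the wells and commutes with $H$. We write
$\Delta E$ for the distance between the two lowest eigenvalues of $H$.

A state is a sequence of vectors $\psi(n)$ with components $\psi_\sigma(n)$,
$\sigma\in\{\uparrow,\downarrow\}^K$. Put $J=(N+1)/2$ and
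\begin{gather}
t(x)=\DB\sqrt{J^2-x^2},\qquad r_a(x)=\sqrt{W_a^2x^2+\Delta_a^2},\qquad
V(x)=Ux^2-2t(x)-\sum_ar_a(x),\nonumber\\
D_a(x)=W_ax\sigma_a^z-\Delta_a\sigma_a^x+r_a(x),\qquad D=\sum_aD_a .
\end{gather}
Then
\begin{equation}\label{eq:H}
(H\psi)(n)=\bigl[V(n)+2t(n)+D(n)\bigr]\psi(n)
-\sum_\pm t(n\pm\tfrac12)\,\psi(n\pm1).
\end{equation}
The matrix $D_a$ has eigenvalues $0$ and $2r_a$. We denote its positive unit
null vector by $\hat\chi_a(x)$ and set $\hat\chi=\bigotimes_a\hat\chi_a$. Since
$t$ is concave and $t(\pm J)=0$,
\begin{equation}\label{eq:form}
\erw{\psi,H\psi}\ge\sum_n t(n+\tfrac12)|\psi(n+1)-\psi(n)|^2
+\sum_n\psi(n)\cdot\bigl[V(n)+D(n)\bigr]\psi(n).
\end{equation}

\section{Phase Diagram}\label{sec:phase}

Write $V(x)=q(x^2)$. The function $q$ is strictly convex, because
\begin{equation}
q''(x^2)=\frac{\DB}{2(J^2-x^2)^{3/2}}+\sum_a\frac{W_a^4}{4r_a^3}.
\end{equation}
Hence $V$ has two minima $\pm m$ exactly when
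$\sum_aW_a^2/(2\Delta_a)>U+\DB/J$. For $K=1$ this is the threshold of
Ref.~\cite{MMO}, with $N+1$ in place of $N$. The position $m>0$ solves
\begin{equation}\label{eq:m}
U+\frac{\DB}{\sqrt{J^2-m^2}}=\sum_a\frac{W_a^2}{2r_a(m)},
\end{equation}
and about $2m$ bosons change sides in the resonance. From now on energies are
measured from $V(m)$, and ``well'' refers to a minimum of $V$. The curvature,
frequency, and width of a well are
\begin{equation}
k=V''(m),\qquad\omega=\sqrt{2t(m)k},\qquad\ell=\sqrt{\omega/k}.
\end{equation}
The Fock, Josephson, and Rabi regimes correspond to $\ell\lesssim1$,
$1\ll\ell\ll\sqrt N$, and $\ell\sim\sqrt N$.

We fix $K$ and an arbitrarily small $\eta\in(0,\frac12)$, and put $W=\max_aW_a$.
We study the limit $m\to\infty$ in the range
\begin{equation}\label{eq:range}
W_a\ge\eta W,\qquad m\le(1-\eta)J,\qquad\eta\le\ell\le m^{1-\eta},\qquad
m^{-1/\eta}\le\Delta_a/W\le m/\eta .
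\end{equation}
All parameters may vary with $m$. For suitable $\eta$, this range contains any
given point of the broken phase in the thermodynamic limit of Ref.~\cite{MO},
where $m\propto N$ and $\ell\propto\sqrt N$. It also contains weak-tunneling
limits with $\DB,\DF\ll U$.

In estimates, $A\lesssim A'$ means $A\le CA'$ with $C$ depending only on $\eta$
and $K$, and $\asymp$ means that this holds in both directions. A quantity is
\emph{negligible} if it vanishes faster than every power of $1/m$.

Equation~(\ref{eq:m}) gives $U,\DB/J\lesssim W/m$, so that
$k=4m^2q''(m^2)\asymp W/m$. Moreover $q''\gtrsim W/m^3$ for $|x|\le2m$. By
convexity,
\begin{equation}\label{eq:Vlow}
V(x)\gtrsim k(|x|-m)^2\qquad(|x|\le J).
\end{equation}
For $|x|\le(1+\eta/2)m$ we have $t\asymp t(0)$ and, for each $j\geq1$,
$|t^{(j)}|\lesssim t/m^j$ and $|V^{(j)}|\lesssim W|x|^{1-j}$.

Under the barrier, $|x|\le m$, we define the imaginary momentum $\kappa\ge0$ and
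the velocity $v$ by
\begin{equation}
V=4t\sinh^2(\kappa/2),\qquad v=2t\sinh\kappa,\qquad v_0=v(0).
\end{equation}
Throughout, $y=m-x$ is the distance from the right well. On $-2m/3\le x\le m$,
the preceding bounds and Taylor's formula give
\begin{equation}\label{eq:g}
\sinh\frac\kappa2=\frac{y\,g(x)}{2\ell^2},\qquad g(m)=1,\quad g\asymp1,\quad
|g'|\lesssim\frac1m,\quad|g''|\lesssim\frac1{m|x|}.
\end{equation}
Consequently
\begin{equation}\label{eq:est}
v\asymp ky(\ell^2+y),\quad\tanh\kappa\asymp\frac y{\ell^2+y},\quad
|\kappa'|+\frac{|v'|}v\lesssim\frac1y,\quad
|\kappa''|+\frac{|v''|}v\lesssim\frac1{y^2}+\frac1{m|x|}.
\end{equation}
We shall also use
\begin{equation}
b=\sqrt{v_0/W}\asymp\sqrt{\ell^2+m},\qquad\delta=b/m\lesssim m^{-\eta},\qquad
\Lambda=\ln m .
\end{equation}

\section{Zero-bias Spin Flip}\label{sec:flip}

\subsection{Splitting and lineshape to all orders}

The splitting has three ingredients. The first is the WKB wave function
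$\varphi>0$ of the right well,
\begin{equation}\label{eq:phi}
\varphi(x)^2=\frac{\omega y}{\sqrt\pi\,\ell\,v(x)}
\exp\int_x^m\Bigl(\frac\omega{v(x')}-\frac1{m-x'}-2\kappa(x')\Bigr)dx',
\qquad\frac{\varphi'}\varphi=\kappa-\frac{v'+\omega}{2v}.
\end{equation}
It yields an instanton amplitude of the usual form \cite{Garg},
\begin{equation}\label{eq:inst}
2v_0\varphi(0)^2=\frac{2\omega m}{\sqrt\pi\,\ell}\,e^{I-S},\qquad
S=2\int_0^m\kappa\,dx,\qquad
I=\int_0^m\Bigl(\frac\omega v-\frac1{m-x}\Bigr)dx .
\end{equation}

The second ingredient corrects $\varphi$ when a well contains only a few number
states. Let $\nu=m-N/2$ modulo $1$. Let $f_y>0$, $y\in\nu+\mathbb Z$, be the
normalized ground state of
\begin{equation}\label{eq:box}
(y^2+2\ell^4)f_y-\ell^4(f_{y+1}+f_{y-1})=2\ell^2\mathcal E f_y .
\end{equation}
This is Mathieu's equation in Fourier space, familiar from the Cooper-pair box
\cite{Koch}. It describes a well with constant $t$ and $V=ky^2/2$, at energy
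$\omega\mathcal E$. For large $y$ the sequence $f_y$ is convex and hence
decreasing, so $f_{y-1}/f_y=y^2/\ell^4+O(1)$. We may therefore define
\begin{equation}\label{eq:M}
B(\ell,\nu)=\lim_{y\to+\infty}\frac{\Gamma(y+1)^2}{\ell^{4y}}f_y,\qquad
M(\ell,\nu)=\frac{e^{8\ell^2}B(\ell,\nu)^2}{32\pi^{3/2}\ell^3}.
\end{equation}
The limit is locally uniform, so $B$ is positive and continuous.

To see the meaning of $M$, evaluate Eq.~(\ref{eq:phi}) for this model well. With
$s=y/(2\ell^2)$, the result is
\begin{equation}\label{eq:phi0}
\varphi_0(y)^2=\frac{2\exp\bigl[-4y\arsinh s+8\ell^2(\sqrt{1+s^2}-1)\bigr]}
{\sqrt\pi\,\ell\,\sqrt{1+s^2}\,\bigl(1+\sqrt{1+s^2}\bigr)} .
\end{equation}
Stirling's formula gives, locally uniformly in $\ell$,
\begin{equation}\label{eq:Mlim}
f_y^2/\varphi_0(y)^2=M(\ell,\nu)\,[1+O(1/y)].
\end{equation}

The third ingredient is the amplitude for fermion $a$ to follow the bosons
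through the barrier. It is given by the function found in Ref.~\cite{Averin},
\begin{equation}\label{eq:F}
F(\gamma)=\frac{\sqrt{2\pi\gamma}\,(\gamma/e)^\gamma}{\Gamma(1+\gamma)},
\qquad\text{at}\qquad\gamma_a=\frac{\Delta_a^2}{2W_av_0}.
\end{equation}

Our main result is the following. \emph{As $m\to\infty$, uniformly in the range
(\ref{eq:range}),}
\begin{equation}\label{eq:main}
\boxed{\;\Delta E=\frac{2\omega m}{\sqrt\pi\,\ell}\;e^{I-S}\;M(\ell,\nu)
\prod_{a=1}^KF(\gamma_a)\;[1+o(1)].\;}
\end{equation}
\emph{The factor $M$ tends to $1$ as $\ell\to\infty$, uniformly in $\nu$. For
all tilts $\varepsilon=o(W)$, the ground state has the lineshape}
\begin{equation}\label{eq:line}
\frac{\erw{n_\text{B}}(\varepsilon)}m
=\frac{4m\varepsilon}{\sqrt{\Delta E^2+16m^2\varepsilon^2}}+o(1).
\end{equation}
In the Josephson and Rabi regimes, the width is thus reduced to the two
integrals in Eq.~(\ref{eq:inst}).

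\subsection{Application to a single fermion}

Let $K=1$. We first sum the Brillouin--Wigner series of Ref.~\cite{RB}. Let
$m_0>0$ be an eigenvalue of $n_\text{B}$, put $L=2m_0$, and suppose that
$z=W/U-L$ satisfies $|z|<1$. Without tunneling, the ground states are then
$|-m_0,\uparrow\rangle$ and $|m_0,\downarrow\rangle$. Moving $i$ bosons from
either state toward the other costs $Ui(i+z)$. The path on which the fermion
jumps after $j$ bosons therefore has the denominator
$U^Lj!\,(L-j)!\,(z+1)_j(z+1)_{L-j}$, where $(\cdot)_j$ is the rising factorial.
Its inverse equals
$\binom{W/U}{j}\binom{W/U}{L-j}\big/\bigl[U^L(z+1)_L^2\bigr]$, and
Vandermonde's identity gives
\begin{equation}\label{eq:BW}
\Delta E_\text{BW}=\frac{2\DF}{(z+1)_L^2}\binom{2W/U}{L}
\prod_{n=-m_0}^{m_0-1}\frac{t(n+\frac12)}U .
\end{equation}

Now let $W=2Um_0$ with $m_0\to\infty$. Keep $\ell_0^4=J\DB/U$ fixed,
$\gamma_0=\DF^2/(4U^2m_0^3)$ bounded, and $\DF/U$ bounded below. Take
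$N\ge m_0^2$, so that the variation of $t$ changes Eqs.~(\ref{eq:main}) and
(\ref{eq:BW}) only by factors $1+o(1)$. Note that $\DB/U\to0$ in this limit.
Stirling's formula gives
$\Delta E_\text{BW}\sim\sqrt{2\pi m_0}\,\DF\,\ell_0^{8m_0}/(m_0!)^4$.

For constant $t$ we have $V=UY^2$ with $Y=m_0-\sqrt{x^2+\gamma_0m_0}$. Hence
$m=m_0-\gamma_0/2+O(1/m_0)$, $\ell\to\ell_0$, $v_0\sim Um_0^2$, and
$\gamma_1\sim\gamma_0$. If $Y$ were equal to $y$, Eq.~(\ref{eq:Mlim}) would turn
Eq.~(\ref{eq:main}) into $2v_0F(\gamma_0)B^2\ell_0^{8m}/\Gamma(m+1)^4$. In fact
\[
1-\frac Yy=\frac{m_0-m+\sqrt{x^2+\gamma_0m_0}-x}{m_0+\sqrt{x^2+\gamma_0m_0}}
=O(m_0^{-1/2}).
\]
This changes the prefactor by $1+o(1)$. Since
$d\kappa/d\ln Y=2+O\bigl((1+Y)^{-2}\bigr)$, it changes $S$ by
\[
-4\int_0^m\Bigl(1-\frac Yy\Bigr)dx+o(1)
=-\gamma_0\ln\frac{4em_0}{\gamma_0}+o(1).
\]
Collecting the factors, we obtain
\begin{equation}\label{eq:ratio}
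\frac{\Delta E}{\Delta E_\text{BW}}
=\frac{B(\ell_0,-\gamma_0/2)^2}{\Gamma(1+\gamma_0)}
\Bigl(\frac{4m_0^3}{\ell_0^4}\Bigr)^{\gamma_0}[1+o(1)].
\end{equation}

At fixed $\DF/U$ the ratio tends to $B(\ell_0,0)^2$. This approaches $1$ as
$\ell_0\to0$, which recovers Ref.~\cite{RB}. For large $\ell_0$ it behaves as
$32\pi^{3/2}\ell_0^3e^{-8\ell_0^2}$. Perturbation theory then overestimates the
width by a factor exponential in $\sqrt{N\DB/U}$, however small $\DB/U$ is. At
fixed $\gamma_0>0$, it instead underestimates the width by a factor proportional
to $m_0^{3\gamma_0}$.

The Rabi regime offers an independent check. Take $U=0$ and $\DF\to0$, and put
$\tan\vartheta=W/(2\DB)$. Then $m=J\sin\vartheta$, $\omega=W/\sin\vartheta$,
$\ell^2=J\cos^2\vartheta$, and $v=\omega y$ for $x>0$. It follows that $I=0$ and
$e^{-S}=\cos^{N+1}\vartheta$. With $M=1$, Eq.~(\ref{eq:main}) reduces to
$2\DF\cos^N\vartheta$. This is $2\DF$ times the overlap of two coherent spin
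states, which is the exact splitting to first order in $\DF$. Here
$F\propto N^{-1/2}$, so eliminating the fermion adiabatically would give the
wrong power of $N$.

\section{Landau--Zener Dynamics under the Barrier}\label{sec:LZ}

We begin the proof with one fermion that is dragged through the barrier at
velocity $v$. We drop the index $a$; replacing $W$ by $W_a$ only changes
constants. On $-2m/3\le x\le m$, let $\chi$ solve
\begin{equation}\label{eq:chi}
v\chi'=D\chi,\qquad\chi(m)=\hat\chi(m).
\end{equation}
The point $x=m$ is a regular singular point with exponents $0$ and
$-2r(m)/\omega$. We take the solution that is analytic there. The off-diagonal
entries of $D$ are negative and $D\ge0$, so both components of $\chi$ stay
positive and $|\chi|\le1$.

Let $x_*=C_*b\sqrt\Lambda$ with a large constant $C_*$, and let $d=|x|+x_*$. We
shall prove
\begin{subequations}
\begin{gather}
|(\ln\chi_\sigma)'|\lesssim\Lambda/d,\qquad
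|(\ln\chi_\sigma)''|\lesssim\Lambda^2/d^2+1/y^2,\label{eq:chiA}\\
\chi_\sigma=\hat\chi_\sigma\,[1+O(b^2/x^2)]\qquad(x\ge x_*),\label{eq:chiB}\\
\chi(x)\cdot\sigma^x\chi(-x)=F(\gamma)\,[1+o(1)].\label{eq:chiC}
\end{gather}
\end{subequations}

\subsection{Bounds on the fermionic amplitudes}

Put $\zeta=\ln(\chi_\uparrow/\chi_\downarrow)$, $\zeta_0=-\arsinh(Wx/\Delta)$,
$u=-\zeta'$, $G=2\Delta\cosh\zeta$, and $Q=(vu)'$. Since
$r\mp Wx=\Delta e^{\pm\zeta_0}$, Eq.~(\ref{eq:chi}) gives
\begin{gather}
vu=2\Delta(\sinh\zeta_0-\sinh\zeta),\qquad
(\ln\chi_\downarrow)'=\frac u{1+e^{-\zeta-\zeta_0}},\qquad
(\ln\chi_\uparrow)'=-\frac u{1+e^{\zeta+\zeta_0}},\label{eq:ric}\\
Q=Gu-2W,\qquad vu'=(G-v')u-2W,\qquad
vQ'=G\bigl(Q-v'u-vu^2\tanh\zeta\bigr).\label{eq:ric2}
\end{gather}

We first bound $G$ from below. We have $u(m)>0$, and $u'<0$ at any zero of $u$.
Thus $u>0$ throughout, and $\zeta\le\zeta_0$. For $x\ge0$ this gives $\zeta\le0$
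and $G\ge2r$.

For $x<0$, compare $\zeta$ with $\zeta_1=\arsinh(W|x|/2\Delta)$. By
Eq.~(\ref{eq:range}), $\zeta_1\le C\Lambda$ and $\zeta\ge\zeta(m)\ge-C\Lambda$.
Wherever $\zeta\le\zeta_1$, we have $u\ge W|x|/v\gtrsim|x|/b^2$. For
$|x|\ge x_*/2$ this exceeds $|\zeta_1'|\le1/|x|$. If $C_*$ is large, it follows
that $\zeta\ge\zeta_1$ somewhere in $[-x_*,-x_*/2]$, and then everywhere further
left. In particular $\zeta>0$ for $x\le-x_*$. We conclude that
\begin{equation}\label{eq:G}
G\ge Wd/2\quad\text{and}\quad r\ge Wd/2,\qquad
\text{unless }|x|<x_*\text{ and }\Delta<Wx_* .
\end{equation}
We call the excepted interval the window. It is empty if $\Delta\ge Wx_*$.

We use the following observation twice. Suppose that $vX'=\tilde G(X-X_0)$ on an
interval, with $\tilde G\gtrsim Wd$ and $|X_0|\le Ad^{-j}$, where $j=1$ or $2$.
If $|X|<2Ad^{-j}$ at the right end, then this holds on the whole interval.
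Indeed, at a first point of contact the logarithmic derivative of $|X|$ would be
$\gtrsim Wd/v\gtrsim d/b^2$. That is much larger than $j/d$, which excludes the
contact. At $x=m$ the starting condition is automatic, because there $X=X_0$.

Since $|v'|\lesssim v_0/m=o(Wd)$, the observation applies to $u$ outside the
window, with $X_0=2W/(G-v')$. It gives $u\lesssim1/d$ for $x\ge x_*$, and
everywhere if the window is empty. Inside the window,
$-u'\lesssim b^{-2}+u/m$, so $u\lesssim x_*/b^2\lesssim\Lambda/d$. Restarting at
$-x_*$ gives $u\lesssim\Lambda/d$ everywhere.

Inside the window we also have $G\le2\Delta+2W|x|+vu\lesssim Wx_*$, and hence
$|Q|\lesssim W\Lambda\asymp v_0\Lambda^2/d^2$. Outside it, we apply the
observation to $Q$. We find $|Q|\lesssim v_0/d^2$ for $x\ge x_*$, and
$|Q|\lesssim v_0\Lambda^2/d^2$ everywhere. Now $u'=(Q-v'u)/v$. We have
$v\asymp v_0$ for $x\le m/2$, and $v_0/(vm^2)\lesssim1/y^2$ for $x\ge m/2$.
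Therefore $|u'|\lesssim\Lambda^2/d^2+1/y^2$.

Equation~(\ref{eq:ric}) gives $|(\ln\chi_\sigma)'|\le u$ and
$|(\ln\chi_\sigma)''|\le|u'|+u(u+W/r)$. This proves Eq.~(\ref{eq:chiA}), except
for the second derivative in the window. There we use
\[
[v(\ln\chi_\downarrow)']'=r'-W+\Delta e^\zeta u=O(W\Lambda),\qquad
(\ln\chi_\uparrow)''=(\ln\chi_\downarrow)''-u',
\]
which give the same bound.

For $x\ge x_*$, Eq.~(\ref{eq:ric}) also yields
\[
0\le\zeta_0-\zeta\le\frac{vu}{2r}\lesssim\frac{b^2}{x^2},\qquad
0\le(\ln|\chi|)'\le u(\zeta_0-\zeta)\lesssim\frac{b^2}{x^3}.
\]
Integrating the second bound from $x$ to $m$ proves Eq.~(\ref{eq:chiB}).

\subsection{Transition amplitude}

Since $v$ is even and $\sigma^xD(-x)\sigma^x=D(x)$, the left side of
Eq.~(\ref{eq:chiC}) does not depend on $x$. For the constant velocity $v_0$, the
differential equation is solved by parabolic cylinder functions
\cite{Averin,DLMF}:
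\begin{equation}
\begin{pmatrix}\chi^0_\uparrow\\ \chi^0_\downarrow\end{pmatrix}
=\Bigl(\frac\gamma e\Bigr)^{\gamma/2}\exp\Bigl(\int_0^x\frac r{v_0}dx'\Bigr)
\begin{pmatrix}\sqrt\gamma\,\mathcal D_{-\gamma-1}(s)\\
\mathcal D_{-\gamma}(s)\end{pmatrix},\qquad s=x\sqrt{2W/v_0}.
\end{equation}
As $s\to\infty$, the integral is $s^2/4+\gamma/2+\gamma\ln(s/\sqrt\gamma)+o(1)$,
and $\mathcal D_p(s)\sim s^pe^{-s^2/4}$. Hence $|\chi^0|\to1$ and $u\sim1/x$.
The argument above, started at large $x$, then proves Eq.~(\ref{eq:chiB}) for
$\chi^0$ as well. From
$\mathcal D_p(0)=2^{p/2}\sqrt\pi/\Gamma(\frac{1-p}2)$ and the duplication
formula,
\[
\chi^0(x)\cdot\sigma^x\chi^0(-x)=2\chi^0_\uparrow(0)\chi^0_\downarrow(0)
=F(\gamma).
\]

Consider the mixed product $\Pi(x)=\chi(x)\cdot\sigma^x\chi^0(-x)$. It obeys
$\Pi'=(1-v/v_0)\,\chi'(x)\cdot\sigma^x\chi^0(-x)$. All components are positive
and $|1-v/v_0|\lesssim|x|/m$, so Eq.~(\ref{eq:chiA}) gives
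$|\Pi'/\Pi|\lesssim\Lambda/m$. At $x_1=\sqrt{bm}$ we therefore have
$\Pi(-x_1)=\Pi(x_1)[1+O(\Lambda\sqrt\delta)]$. By Eq.~(\ref{eq:chiB}),
$\chi(x_1)$ and $\chi^0(x_1)$ agree componentwise up to factors $1+O(\delta)$.
Thus $\Pi(x_1)\sim F(\gamma)$ and
$\Pi(-x_1)\sim\chi(-x_1)\cdot\sigma^x\chi(x_1)$. This proves
Eq.~(\ref{eq:chiC}).

\section{Tunneling of the Mixture}\label{sec:proof}

We now compare the exact state of one well with
\begin{equation}
\Phi(x)=\varphi(x)\bigotimes_a\chi_a(x).
\end{equation}
The reduction to one well follows the usual scheme \cite{Herring,HS}. The
comparison rests on the discrete maximum principle \cite{BP}. A symmetric matrix
with nonpositive off-diagonal entries has an entrywise nonnegative inverse if it
is positive definite, or if it maps some positive vector to a positive vector.

To prove uniformity, it suffices to treat sequences of parameters in the range
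(\ref{eq:range}) along which the ratios $\Delta_a/(W_am)$ converge and either
\begin{center}
(i) $\ell\to\infty$,\qquad or\qquad(ii) $\ell$ and $\nu$ converge.
\end{center}
In case (ii), $f$ and $\mathcal E$ are given by Eq.~(\ref{eq:box}), and
constants may depend on the limit of $\ell$. In case (i), we instead put
$f_y=(\sqrt\pi\ell)^{-1/2}e^{-y^2/2\ell^2}$ and $\mathcal E=\frac12$.

\subsection{The state in one well}

Let $n_0$ be the site nearest to $-m/2$, and let $H_\text{R}$ be the restriction
of $H$ to $n>n_0$. Let $\psi>0$ be its normalized ground state, extended by
zero, and let $E$ be its energy.

Consider normalized states of energy $O(\omega)$. By Eqs.~(\ref{eq:form}) and
(\ref{eq:Vlow}), they are concentrated within $O(\ell)$ of $\pm m$. There the
nonzero eigenvalues of $D/\omega$ are $\gtrsim m^2/\ell^2\to\infty$, which locks
the fermions to $\hat\chi(\pm m)$. In case (i), the first term of
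Eq.~(\ref{eq:form}) also bounds the linear interpolations of these states,
multiplied by $\sqrt\ell$, in the local Sobolev $H^1$ norm of the variable
$(x\mp m)/\ell$.

In both cases, subsequences of such states thus converge in norm. The lower limit
of their energy in units of $\omega$ is at least the energy of the limit state
in the local problem. That problem is the harmonic oscillator in case (i) and
Eq.~(\ref{eq:box}) in case (ii), with one copy per well. By the min--max
principle, the second eigenvalue of $H_\text{R}$ and the third eigenvalue of $H$
eventually exceed $\omega(\mathcal E+c)$, for some $c>0$.

Next, apply $H$ to $f\hat\chi$ on $|y|\le\eta m/2$. There the first and second
derivatives of $\ln t$ and $\ln\hat\chi_\sigma$ are $O(1/m)$ and $O(1/m^2)$, and
$V=\frac12ky^2[1+O(y/m)]$. Taylor expansion of Eq.~(\ref{eq:H}) gives
\begin{equation}\label{eq:quasi}
\|(H-\omega\mathcal E)f\hat\chi\|\lesssim\omega\tau,\qquad
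\bigl|[(H-\omega\mathcal E)f\hat\chi]_\sigma\bigr|
\lesssim\omega\tau\,\ell^{-1/2}\hat\chi_\sigma .
\end{equation}
Here $\tau=\ell^{-2}+\ell/m$ in case (i), and $\tau=1/m$ in case (ii). Cutting
$f$ off at $|y|=\eta m/2$ has a negligible effect. Together with the gap, this
implies
\begin{equation}\label{eq:E}
E=\omega[\mathcal E+O(\tau)],\qquad\|\psi-f\hat\chi\|\to0 .
\end{equation}
It follows that $\sqrt\ell\,|\psi-f\hat\chi|\to0$ uniformly for bounded
$y/\ell$. In case (i) this step uses the $H^1$ bound.

For the weight $\Theta=e^{|y|/\ell}$, the eigenvalue equation gives the
Agmon-type identity
\[
\erw{\Theta\psi,(H-E)\Theta\psi}
=\sum_nt(n+\tfrac12)[\Theta(n+1)-\Theta(n)]^2\,\psi(n)\cdot\psi(n+1)
\lesssim\omega\|\Theta\psi\|^2 .
\]
Since $V\gtrsim\omega y^2/\ell^2$ for $n>n_0$, we obtain
$\|\Theta\psi\|\lesssim1$. Thus $\psi$ is negligible for $|y|\ge\eta m/4$.

Some components of $\hat\chi$ can be very small, so we need an estimate for each
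component separately. Let $j$ be the number of up spins in $\sigma$, and put
\[
Z_\sigma=\hat\chi_\sigma\Bigl[1+\frac{C_1\omega}{Wm}(1-\lambda^j)\Bigr]
\qquad(|y|\le\eta m/2).
\]
If $\sigma_a={\uparrow}$, fermion $a$ contributes
$C_1\omega(1-\lambda)\lambda^{j-1}(r_a+W_ax)/(Wm)$ to
$(DZ)_\sigma/\hat\chi_\sigma$. If $\sigma_a={\downarrow}$, it contributes
$-C_1\omega(1-\lambda)\lambda^j(r_a-W_ax)/(Wm)$. For a small fixed $\lambda>0$,
the sum is $\gtrsim C_1\omega$ whenever $j\ge1$. The remaining terms of
$[(H-E)Z]_\sigma$ equal $[V-E+o(\omega)]Z_\sigma$.

Choose first $C_1$ and then $R_0$ large. Then $(H-E)Z\ge\omega\hat\chi$
componentwise, except at the points with $j=0$ and $|y|\le R_0\ell$. At these
points, and at the two ends of the interval, we already know that
$|\psi_\sigma-f\hat\chi_\sigma|\le o(\ell^{-1/2})Z_\sigma$. Here we use
$\hat\chi_\sigma\ge2^{-K/2}$ for $j=0$, and $\hat\chi_\sigma\ge m^{-C}$ in
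general. The maximum principle on the remaining points, together with
Eqs.~(\ref{eq:quasi}) and (\ref{eq:E}), yields
\begin{equation}\label{eq:entry}
\psi_\sigma=[f+o(\ell^{-1/2})]\,\hat\chi_\sigma\qquad(|y|\le\eta m/2).
\end{equation}

Fix a large number $R$, which will tend to infinity after $m$. Implied constants
do not depend on $R$. Let $n_1$ be the site with $R\ell\le y_1=m-n_1<R\ell+1$.
By Eq.~(\ref{eq:g}), $\kappa$ and $v$ differ from their values in the model well
by factors $1+O(y/m)$. Hence $\varphi(n_1)\sim\varphi_0(y_1)$.
Equations~(\ref{eq:chiB}) and (\ref{eq:entry}) give
\begin{equation}\label{eq:match}
\psi_\sigma(n_1)=\mu\,\Phi_\sigma(n_1)[1+o(1)],\qquad
\mu=f_{y_1}/\varphi_0(y_1).
\end{equation}
In case (i), $\mu\to1$ by Eq.~(\ref{eq:phi0}). In case (ii),
$\mu^2=M[1+O(1/R)]$ by Eq.~(\ref{eq:Mlim}).

\subsection{The state under the barrier}

For $n_0<n<n_1$ and each $\sigma$, define
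\[
p_\pm=t(n\pm\tfrac12)\frac{\Phi_\sigma(n\pm1)}{\Phi_\sigma(n)},\qquad
\beta=\sum_a(\ln\chi_{a,\sigma_a})',\qquad
\rho=\frac1{y^2}+\frac{\Lambda^2}{d^2}+\frac1{m(1+|n|)} .
\]
Taylor's formula with Eqs.~(\ref{eq:est}), (\ref{eq:phi}), and (\ref{eq:chiA})
gives
\begin{equation}\label{eq:p}
\ln\frac{p_\pm}t=\pm\kappa+\frac{\kappa'}2
\pm\Bigl(\frac{t'}{2t}-\frac{v'+\omega}{2v}+\beta\Bigr)+O(\rho).
\end{equation}
For $|n|\le2$, only the first-derivative bounds in Eq.~(\ref{eq:est}) are needed
here. The terms after $\pm\kappa$ are $O(1/y+\Lambda/d)$, and their squares are
$O(\rho)$. For large $R$ and $m$ these terms are much smaller than
$\tanh\kappa$. Hence $p_+\asymp t\cosh\kappa$ and $p_-\le e^{-\kappa}p_+$.

We exponentiate Eq.~(\ref{eq:p}) and use
$t\kappa'\cosh\kappa+t'\sinh\kappa=v'/2$. This gives
\[
p_++p_-=V+2t+v\beta-\omega/2+O(\rho\,t\cosh\kappa).
\]
By Eq.~(\ref{eq:chi}), $(D\Phi)_\sigma=v\beta\,\Phi_\sigma$. The fermionic terms
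therefore cancel in $H\Phi$, and the residual satisfies
\begin{equation}\label{eq:res}
\epsilon_n:=\max_\sigma\frac{|[(H-E)\Phi]_\sigma(n)|}{p_+\Phi_\sigma(n)}
\lesssim\rho+\frac{|E-\omega/2|}{t\cosh\kappa}.
\end{equation}
We sum with the weight $\coth\kappa\asymp(\ell^2+y)/y$, separately over
$n\le m/2$ and $n>m/2$:
\begin{equation}\label{eq:sum}
\sum_n\epsilon_n\coth\kappa(n)\lesssim\frac1R+\delta\Lambda^2+\delta^2\Lambda^3
+\frac{|E-\omega/2|}\omega\ln\Bigl(1+\frac\ell R\Bigr)=O(1/R)+o(1).
\end{equation}
The term with the logarithm is $o(1)$ in case (i), by Eq.~(\ref{eq:E}). It is
$O(1/R)$ in case (ii).

We absorb the residual into a slowly varying factor. Define
\[
z_{n_0}=0,\qquad z_n=e^{-\kappa(n)}z_{n-1}+2\epsilon_n,\qquad
h(n)=\sum_{i=n}^{n_1-1}z_i .
\]
The coefficient of $2\epsilon_i$ in $h(n_0)$ is
$\sum_{n=i}^{n_1-1}\exp[-\sum_{j=i+1}^n\kappa(j)]$. Its terms decrease, and over
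the first half of them $\kappa(j)\gtrsim\tanh\kappa(i)$. The coefficient is
therefore $\lesssim\coth\kappa(i)$. By Eq.~(\ref{eq:sum}), $0\le h\lesssim1/R$
for large $m$.

Let $h_0$ be built in the same way from the recursion without $\epsilon_n$, with
$z_{n_0}>0$ chosen so that $h_0(n_0)=1$. Since $\kappa\gtrsim m/b^2$ for
$|x|\le m/2$, we have $h_0\lesssim me^{-c/\delta^2}$ for $n\ge-m/3$. This is
negligible.

By construction,
\[
\frac{[(H-E)(1+h)\Phi]_\sigma}{\Phi_\sigma}
=(1+h)\frac{[(H-E)\Phi]_\sigma}{\Phi_\sigma}+p_+z_n-p_-z_{n-1}\ge0,
\]
because $p_+z_n-p_-z_{n-1}\ge2p_+\epsilon_n$. In the same way,
$(H-E)(1-h-h_0)\Phi\le0$. The restriction of $H-E$ to $n_0<n<n_1$ is positive
definite, since there $V\gtrsim R^2\omega$. The boundary values of $\psi$ are
$\psi(n_0)=0$ and Eq.~(\ref{eq:match}). The maximum principle thus places $\psi$
between $[1-o(1)]\mu(1-h-h_0)\Phi$ and $[1+o(1)]\mu(1+h)\Phi$. In particular,
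\begin{equation}\label{eq:comp}
\psi=\mu(\Phi+\xi),\qquad|\xi_\sigma|\lesssim\Phi_\sigma/R
\qquad(-m/3\le n\le n_1).
\end{equation}

\subsection{Level splitting}

Let $\psi^\text{L}=\mathcal P\psi$ and $\Phi^\text{L}=\mathcal P\Phi$. The
vector $(H-E)\psi$ is supported on the site $n_0$. The upper bound on $\psi$
gives
\begin{equation}\label{eq:leak}
\|(H-E)\psi\|\lesssim t(0)\varphi(0)e^{-c/\delta^2}.
\end{equation}
This is negligible compared with $\omega$, and the overlap
$\erw{\psi,\psi^\text{L}}$ is negligible too. Each parity sector thus has exactly
one eigenvalue near $E$, separated from the rest by $\gtrsim\omega$.

By Temple's inequality \cite{RS}, the Rayleigh quotient of
$\psi\pm\psi^\text{L}$ differs from that eigenvalue by
$O(\|(H-E)\psi\|^2/\omega)$. Therefore
\begin{equation}\label{eq:2w}
\Delta E=2w[1+o(1)]+O\bigl(\|(H-E)\psi\|^2/\omega\bigr),\qquad
w=-\erw{\psi^\text{L},(H-E)\psi}.
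\end{equation}
Both states solve the same equation for $|n|<|n_0|$. Hence $w$ equals their
conserved Wronskian,
\begin{equation}\label{eq:wr}
w=t(n+\tfrac12)\bigl\{\psi^\text{L}(n)\cdot[\psi(n+1)-\psi(n)]
-\psi(n)\cdot[\psi^\text{L}(n+1)-\psi^\text{L}(n)]\bigr\}.
\end{equation}
We evaluate it at the site $n_2$ nearest to $m/4$.

To insert Eq.~(\ref{eq:comp}), we need the gradient bound
\begin{equation}\label{eq:grad}
t\,|\xi(n\pm1)-\xi(n)|\lesssim v_0|\Phi(n)|/R\qquad(|n|=n_2).
\end{equation}
If $\ell^2\le m$, it follows at once from $te^\kappa\asymp v_0$. If $\ell^2>m$,
then $\kappa\lesssim1$, $t\kappa\asymp v_0$, and $t\kappa^2\asymp Wm$. Consider
the flux $t(n+\frac12)[\xi(n+1)-\xi(n)]$ on $\lceil1/\kappa\rceil$ consecutive
bonds, over which $|\Phi|$ varies by a bounded factor. Equation~(\ref{eq:res})
gives $|(H-E)\xi|=o(Wm)|\Phi|$. By Eq.~(\ref{eq:H}), the flux then changes by
$O(Wm|\Phi|/R)$ per site, and so by $O(v_0|\Phi|/R)$ in total. Its average with
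weights $1/t$ telescopes and is $O(t\kappa|\Phi|/R)$. This proves
Eq.~(\ref{eq:grad}).

Up to an error $O(v_0|\Phi||\Phi^\text{L}|/R)$, the ratio $w/\mu^2$ is therefore
the Wronskian of $\Phi$ and $\Phi^\text{L}$. By Eq.~(\ref{eq:p}) at $\pm n_2$,
that Wronskian is $v\,\Phi\cdot\Phi^\text{L}[1+o(1)]$. The error is of relative
size $O(1/R)$. Indeed, $\zeta(n_2)\le0<\zeta(-n_2)$ for every fermion, so
$\Phi\cdot\Phi^\text{L}\ge2^{-K}|\Phi||\Phi^\text{L}|$.

By Eq.~(\ref{eq:phi}), $v(x)\varphi(x)\varphi(-x)$ is constant. With
Eq.~(\ref{eq:chiC}) we arrive at
\begin{equation}
w=\mu^2v_0\varphi(0)^2\prod_aF(\gamma_a)\,[1+O(1/R)].
\end{equation}
In the range (\ref{eq:range}), both $1/F(\gamma_a)$ and $t(0)^2/(\omega v_0)$
are bounded by powers of $m$. Equation~(\ref{eq:leak}) then shows that the last
term in Eq.~(\ref{eq:2w}) is $o(w)$. We let $m\to\infty$ and then $R\to\infty$.
This proves Eq.~(\ref{eq:main}) in case (ii). In case (i) it proves the same
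formula with $1$ in place of $M$.

It remains to show that $M(\ell_i,\nu_i)\to1$ whenever $\ell_i\to\infty$. For
fixed $i$, take $K=1$, $\Delta_1=W$, $m\in\nu_i+\mathbb Z$, and $N$ the even
integer nearest to $4m$. Choose $\DB$ so that $\ell=\ell_i$, and determine $U$
from Eq.~(\ref{eq:m}). For large $m$ we have $\DB/J=O(W\ell_i^4/m^3)$, so $U>0$
and Eq.~(\ref{eq:range}) holds with $\eta=\frac14$. By case (ii), we can pick
$m=m_i\geq i$ so large that Eq.~(\ref{eq:main}) has a relative error below
$1/i$. The resulting sequence belongs to case (i). The two formulas for its
splitting agree only if $M(\ell_i,\nu_i)\to1$. This completes the proof of
Eq.~(\ref{eq:main}).

\subsection{Lineshape}

The two lowest eigenvectors of $H$ are $(\psi\pm\psi^\text{L})/\sqrt2+o(1)$. By
Eq.~(\ref{eq:Vlow}), $T$ maps them and $\psi$ to vectors of norm $O(m)$. Since
$T$ is odd under parity, its diagonal elements in this doublet vanish. Its
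off-diagonal element is $m[1+o(1)]$.

Equations~(\ref{eq:form}) and (\ref{eq:Vlow}) also give
$|T|\lesssim m(1+H/\omega)$ as quadratic forms. Put
$\varepsilon=s\,\Delta E/(4m)$ with bounded $s$. The coupling to states outside
the doublet then shifts the ground-state energy by
$O(\Delta E^2/\omega)=o(\Delta E)$. Measured from the center of the doublet,
this energy is $-\frac12\Delta E\,[\sqrt{1+s^2}+o(1)]$. It is concave in $s$, so
its derivative converges as well, locally uniformly. The Hellmann--Feynman
theorem gives $\erw T/m\to s/\sqrt{1+s^2}$.

For larger tilts, we use the untilted ground state as a trial state. This gives
$k\erw{(|n_\text{B}|-m)^2}\lesssim\omega+|\varepsilon|\erw{|T|}$. Since
$km^2\asymp Wm$, it follows that $\erw{|T|}\le m[1+o(1)]$ for
$\varepsilon=o(W)$. As $\erw T$ increases with $\varepsilon$, the convergence
extends uniformly to all these tilts. Finally, $|T-n_\text{B}|\le K/2$, which
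proves Eq.~(\ref{eq:line}).

\section{Conclusion}

We have determined the width and lineshape of the zero-bias resonance of a
Bose--Fermi mixture in a double-well potential without expanding in either
tunneling amplitude. The fermions change the barrier seen by the bosons, and
each fermion contributes its own nonadiabatic factor. The discreteness of the
boson number enters through one function of the width and offset of a well. When
many bosons are transferred, Eq.~(\ref{eq:ratio}) shows that the small
parameters of Brillouin--Wigner theory are $N\DB/U$ and $\gamma_0\ln m_0$.

The result is asymptotic in $m$, and we have not given a rate of convergence.
The range (\ref{eq:range}) excludes the immediate vicinity of the phase
transition and the fully polarized limit $m/J\to1$. Both require a different
local problem in the wells.

A further question concerns sweeps of the tilt in real time. The Mach--Zehnder
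protocol of Ref.~\cite{RB} relies on a diabatic passage through the zero-bias
resonance. Equation~(\ref{eq:main}) supplies the gap needed to examine that
assumption for large condensates.

\end{document}
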